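# Constant scalar curvature metrics on Hirzebruch surfaces that are critical for quadratic curvature functionals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

On a closed four-manifold consider, with tensor norms,
$$\mathcal B_t(g)=\int |W|^2\,dV+t\int R^2\,dV .$$
Its critical points are called *$B^t$-flat*, or Bach-flat when $t=0$. Up to a factor and a topological term, every nontopological quadratic curvature functional other than $\int R^2$ is some $\mathcal B_t$. For example,
$$\int|\mathrm{Rm}|^2=2\mathcal B_{1/6}-32\pi^2\chi,\qquad \int|\mathrm{Ric}|^2=\tfrac12\mathcal B_{2/3}-16\pi^2\chi .$$
Einstein metrics and scalar-flat Bach-flat metrics are critical for every $t$. We call a metric **strictly $B^t$-flat** if it is $B^t$-flat but not Bach-flat. Such a metric is critical for only one $t$. It is not scalar-flat, conformally Einstein, or half conformally flat.

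### Known results

Otoba [O] looked for critical metrics on the Hirzebruch surfaces $\Sigma_m$, $m\ge1$, under two conditions:

* (I) $\Sigma_m\to\mathbb{CP}^1$ is a Riemannian submersion onto a sphere of area $\pi$.
* (II) $\mathrm U(2)$ acts by isometries.

He constructed such metrics with any prescribed constant scalar curvature. He also showed that none of them is $B^t$-flat, and that (I) and (II) together exclude strictly $B^t$-flat metrics. Otoba and Petean [OP] extended the constant scalar curvature construction to other sphere bundles.

The following is known about critical metrics on these manifolds.

* $\Sigma_1$ carries Page's Einstein metric [P]. Hwang and Simanca [HS] found Bach-flat Kähler metrics on $\Sigma_m$ for $m\geq 3$; see also [L].
* Kähler metrics of constant scalar curvature, such as products of round spheres, are $B^{-1/3}$-flat [D, GV].
* By gluing, Gursky and Viaclovsky [GV] obtained strictly $B^t$-flat metrics on $\Sigma_1$ for *some* $t$ near $-1/3$. Their method does not prescribe $t$. Their examples on other manifolds also have $t<0$.
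* Naff and Weber [NW] developed the local theory of $\mathrm U(2)$-invariant $B^t$-flat metrics, and found local solutions not conformal to extremal Kähler metrics.

For homogeneous critical metrics see [BCGV], and for rigidity of critical metrics of $\int|\mathrm{Rm}|^2$ see [EP].

### New results

We keep (II) and require (I) only up to a conformal factor. Every $\Sigma_m$ then has constant scalar curvature metrics that also solve the $B^t$-flat equation, for every $t$ in an explicit interval. For $m\ge3$ put
$$t_m=\frac{4\,(287m^2-1200m+1224)}{4719\,(0.983\,m+4.92)^2}.$$
This sequence is positive and increasing, with $t_{34}>1/6$ and $\lim t_m>1/4$.

**Theorem A.** *In each of the following cases, $\Sigma_m$ carries a smooth $\mathrm U(2)$-invariant strictly $B^t$-flat metric of constant positive scalar curvature, conformal to a metric satisfying (I) and (II):*

1. *$m\ge2$ and $-\frac13<t<0$;*
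2. *$m=1$ and $-\frac13<t\le-\frac4{15}$;*
3. *$m\ge3$ and $0<t\le t_m$.*

**Corollary B.** *Fix $t\in(-\frac13,\frac14]$ with $t\ne0$. Each of $S^2\times S^2$ and $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ carries infinitely many pairwise conformally inequivalent strictly $B^t$-flat metrics of constant positive scalar curvature. On both manifolds, $\int|\mathrm{Rm}|^2$ has non-Einstein critical points with arbitrarily large critical values.*

**Theorem C.** *Let $\mathcal L$ be a line bundle of degree $n$ over a closed Riemann surface of genus $h$, with $1\le n\le h-1$. For every $t>0$, the ruled surface $\mathbb P(\mathcal O\oplus\mathcal L)$ carries a strictly $B^t$-flat metric of constant positive scalar curvature. In particular this holds for $\int|\mathrm{Ric}|^2$.*

I know of no earlier critical metric of $\int|\mathrm{Rm}|^2$ or $\int|\mathrm{Ric}|^2$ on a closed four-manifold that is neither Einstein nor scalar-flat. The ranges of $t$ are not claimed to be optimal. Unlike Otoba's metrics, ours always have $R>0$. Section 5 shows that on $\Sigma_m$ this is forced within our ansatz when $t>0$.

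For $t<0$ we use a two-parameter shooting argument in the style of Ważewski. For $t>0$ we minimize below an energy threshold that prevents degeneration.

## 2. Reduction to ordinary differential equations

Let $(X,\check g)$ be a closed oriented surface of genus $h\ne1$ and constant curvature $4K$, where $K=\pm1$. Let $P\to X$ be the circle bundle of degree $n\ge1$, and put
$$M=P\times_{S^1}S^2,\qquad m=n/|h-1|.$$
Choose $\eta$ so that $m\eta$ is a connection form and $d\eta$ is, up to sign, twice the area form. For $h=0$ we have $M=\Sigma_m$. We use the coordinates of [NW]:
$$g=v\,g_F,\qquad g_F=\frac{dx^2}{4F}+F\eta^2+\check g,\qquad -\ell<x<\ell. \tag{1}$$
By the standard polar coordinate criterion, $g$ extends smoothly to $M$ if $F$ and $v$ are smooth on $[-\ell,\ell]$, $v>0$, and
$$F>0\text{ on }(-\ell,\ell),\qquad F(\pm\ell)=0,\qquad F'(\pm\ell)=\mp m. \tag{2}$$
When $h=0$, the metric $g_F$ satisfies (I) and (II).

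Write $G=F-K$ and $p=v'/v$. By O'Neill's formula, $g_F$ has scalar curvature $8K-4F''-2F$. Hence
$$R_g=\frac{4S}{v},\qquad S=2K-F''-\tfrac12F-3(Fp)'-\tfrac32Fp^2 .$$
The metrics $e^{\pm x}g_F$ are Kähler for opposite orientations, and a Kähler surface has $|W^+|^2=R^2/6$. So the two halves of the Weyl tensor of $g_F$ have squared norms $\frac83(F''\pm3F'+2G)^2$. For $K=1$ these formulas are in [O, NW].

Put $\tau=-3t$ and
$$\mathcal E(F)=\int_{-\ell}^{\ell}\big[(F''+2G)^2+9F'^2\big]=8Km+\int_{-\ell}^{\ell}\big[F''^2+5F'^2+4G^2\big]. \tag{3}$$
Then
$$\mathcal B_t(g)=\frac{16\pi^2|h-1|}{3m}\Big(\mathcal E(F)-\tau\int_{-\ell}^{\ell} S^2\Big). \tag{4}$$

Define
$$w=\tau v,\qquad a=p'+\tfrac12(1-p^2),\qquad b=2G-F''-F'p,$$
$$q=v+F-4K+2F'p+3Fp^2 .$$
The functions $a$ and $b$ encode the trace-free Ricci tensor. We will solve the system
$$S=v,\quad\text{equivalently}\quad q=b-3Fa, \tag{E1}$$
$$F''''-5F''+4G=-wa, \tag{E2}$$
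$$F''^2-2F'F'''+5F'^2-4G^2=wq. \tag{E3}$$

**Lemma 1.** *Let $t\neq0$. If (E1)–(E3) hold, then $g$ is $B^t$-flat and $R_g=4$. If $g$ is also Bach-flat, then $a\equiv b\equiv0$.*

*Proof.* The gradient of $\mathcal B_t$ is invariant under local isometries. Local isometries of $X$, including reflections, lift to local isometries of $g$. So the gradient is a combination of $dx^2$, $\eta^2$ and $\check g$ with coefficients depending only on $x$. It therefore suffices to test compactly supported variations of $v$, variations of $F$, and *stretchings* $dx\mapsto\nu(x)\,dx$.

Write $S^2=2vS-v^2+(S-v)^2$. By (E1), the last term has zero first variation. After dropping it and a total derivative, the integrand in (4) becomes
$$\Lambda=F''^2+5F'^2+4G^2-\tau\big(4Kv-Fv+2F'v'+3Fv'^2/v-v^2\big).$$
Its Euler–Lagrange equations for $v$ and $F$ are (E1) and (E2). The first variation under stretching is $-\int H\,\delta\nu$, where
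$$H=F''\Lambda_{F''}+F'\big(\Lambda_{F'}-(\Lambda_{F''})'\big)+v'\Lambda_{v'}-\Lambda .$$
This $H$ is the left side of (E3) minus the right side. The first claim follows.

If $g$ is Bach-flat, the same computation with $\tau=0$ shows that the left sides of (E2) and (E3) vanish. Hence $a=q=0$, and so $b=0$. ∎

Since $H$ is the energy of an autonomous Lagrangian, it is constant along solutions of (E1) and (E2).

With $v=u^2$, equations (E1) and (E2) read
$$6(Fu')'=(2K-F''-\tfrac12F)u-u^3,\qquad (F''+\tau u^2)''=5F''-4G+\tau(6u'^2-\tfrac12u^2). \tag{5}$$

**Lemma 2.** *Let $F\in C^2[-\ell,\ell]$ be positive in the interior, with simple zeros at $\pm\ell$. Let $u\in C^0[-\ell,\ell]\cap C^1(-\ell,\ell)$, with $Fu'\to0$ at both ends. If (5) holds weakly, then $F,u\in C^\infty[-\ell,\ell]$.*

*Proof.* Suppose $F\in C^{j+2}$ and $u\in C^j$ on the closed interval. The first equation gives $Fu'\in C^{j+1}$. This function vanishes at the ends, so division by $F$ gives $u'\in C^j$. The second equation then gives $F''+\tau u^2\in C^{j+2}$, so $F\in C^{j+3}$. Induction on $j$ finishes the proof. ∎

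## 3. Negative $t$: proof of Theorem A(1) and A(2)

In this section $K=1$ and $0<\tau<1$.

### 3.1. Identities

Put
$$N=-F'''+\tfrac52F'-2p(F''-G)-\tfrac32F'p^2,$$
$$Y=-F'''+2F''+F'-2G-w(1+p).$$
Note that $N=Y$ wherever $p=-1$. Solutions of (E1)–(E3) satisfy
$$(vq)'=2vF'a,\qquad (vb)'=v(N-F'a),\qquad 3(F^2va)'=FvN, \tag{6}$$
$$N'=2pN+(w+2b-2G-F'p)\,a+\tfrac32(1-p^2)\,b, \tag{7}$$
$$b\,(b-4G-2F'p)+2F'N=wq, \tag{8}$$
$$Y'+2Y=-\tfrac32w(1+p)^2. \tag{9}$$

To verify these, substitute $p'=a-\frac12(1-p^2)$. The definitions alone give
$$q'+pq=2F'a+2p(v-S),\qquad b'+pb=N-F'a .$$
With (E1), these yield (6). Writing $D=F''''-5F''+4G$, the definitions also give
$$N'-2pN=-D+(2b-2G-F'p)a+\tfrac32(1-p^2)b,$$
$$Y'+2Y=-D-wa-\tfrac32w(1+p)^2 .$$
With (E2), these yield (7) and (9). Finally, the left side of (8) expands to the left side of (E3).

By (6) and (7), the triple $(a,b,N)$ solves a homogeneous linear system where $F>0$. If it vanishes at one point, it vanishes identically.

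### 3.2. The initial value problem

Equations (E1) and (E2) form a regular system for $(F,F',F'',F''',v,p)$ on $\{F>0,\ v>0\}$. A subscript $0$ on a function denotes its value at $x=0$. For parameters
$$z\ge z_*:=\frac3{1-\tau},\qquad \varepsilon\ge0,$$
prescribe
$$F_0=\frac{4+\varepsilon}{1+z},\quad v_0=zF_0,\quad F_0'=F_0'''=p_0=0,\quad F_0''=-\sqrt{4G_0^2+w_0\varepsilon}.$$
The functions $F$ and $v$ are even. Let $(-\ell,\ell)$ be the maximal interval of existence.

We have $q_0=\varepsilon$ and $N_0=0$. Equation (E3) holds at $0$, hence everywhere. Since $F_0''\le-2|G_0|$, we have $Y_0<0$. By (9),
$$Y<0\quad\text{on }[0,\ell). \tag{10}$$

**The case $\varepsilon>0$.** Here $b_0$ is the unique positive root of the polynomial $y(y-4G_0)-w_0\varepsilon$. At $y=\varepsilon$ this polynomial equals $\varepsilon F_0((1-\tau)z-3)$. Since $3F_0a_0=b_0-\varepsilon$, we get
$$b_0>0,\qquad a_0=0\ \text{ if } z=z_*,\qquad a_0<0\ \text{ if } z>z_*. \tag{11}$$

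**The case $\varepsilon=0$.** Here $G_0<0$ and $a_0=b_0=N_0=0$. So $a\equiv b\equiv q\equiv 0$, and
$$p=-\tanh(x/2),\qquad F=1-\gamma(2\cosh x+\cosh2x),\qquad \gamma=\tfrac13(1-F_0)>0.$$
Thus $\ell<\infty$, $F(\ell)=0$, and
$$-F'(\ell)=\frac{2\sinh\ell+2\sinh2\ell}{2\cosh\ell+\cosh2\ell}<2. \tag{12}$$

If $\tau\ge4/5$, this bound improves. In that case $z\ge15$, so $F_0\le1/4$. With $C=\cosh\ell$, we get $y:=1/\gamma=2C^2+2C-1\le4$. Hence $C<6/5$ and
$$y-3=\Big(2+\frac2{C+1}\Big)\sinh^2\ell\ge\frac{32}{11}\sinh^2\ell .$$
Therefore
$$F'(\ell)^2=\frac{4(2y+3)\sinh^2\ell}{y^2}\le\frac{11}8\Big(2-\frac3y-\frac9{y^2}\Big)\le\frac{121}{128}<1. \tag{13}$$

**Lemma 3.** *Let $\varepsilon>0$, and suppose that $a\le0$, $b>0$ and $p>-1$ on $[0,x_1]$. Then on $(0,x_1]$,*
$$p<0,\qquad p'<a,\qquad F'<0,\qquad q\ge\varepsilon v_0/v\ge\varepsilon .$$
*For $\varepsilon=0$ these conclusions hold on $(0,\ell)$.*

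*Proof.* The case $\varepsilon=0$ is explicit. For $\varepsilon>0$, the claims about $p$ follow from $p'=a-\frac12(1-p^2)$ and $p_0=0$.

We have $F_0''<0$ and $q=b-3Fa>0$. At a first positive zero of $F'$ we would have $F''\ge0$, and $F''^2>4G^2$ by (E3). This gives $b=2G-F''<0$, a contradiction. So $F'<0$. By (6), $vq$ is nondecreasing, while $v$ is decreasing. ∎

### 3.3. The two ways to exit

Define two sets of parameters.

* $\mathcal U$: for some $x_1\in[0,\ell)$ we have $a(x_1)>0$, while $b>0$ and $p>-1$ on $[0,x_1]$.
* $\mathcal V$: for some $x_1\in[0,\ell)$ we have $\min(b,1+p)(x_1)<0$, while $a<0$ on $[0,x_1]$.

These sets are disjoint, and they are relatively open by continuous dependence. Let $\mathcal Z$ be the complement of their union. It is closed and contains the edge $\varepsilon=0$.

**Lemma 4.** *Let $\varepsilon>0$. Then $(z_*,\varepsilon)\in\mathcal U$. If $(z,\varepsilon)\in\mathcal Z$, then $a<0$, $b>0$ and $p>-1$ on all of $[0,\ell)$.*

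*Proof.* At a point where $a=N=0$, equations (6) and (7) give
$$a'=0,\qquad 3Fa''=\tfrac32(1-p^2)b. \tag{14}$$
Applied at $x=0$ together with (11), this proves the first claim.

Now let $z>z_*$. The three inequalities hold at $0$. Suppose that one of them first fails at $x_1<\ell$. We show that the parameter lies in $\mathcal U\cup\mathcal V$. All quantities below are evaluated at $x_1$.

*Case $a<0$.* If $p=-1$, then $p'=a<0$. If $b=0$, then (6) and (8) give
$$2F'b'=-(2F'^2+3wF)a>0,$$
so $b'\ne0$ and hence $b'<0$. Either way the parameter lies in $\mathcal V$.

*Case $a=0$.* Here $N=3Fa'\ge0$. If $p=-1$, then $N=Y<0$ by (10), so in fact $p\in(-1,0]$. If $b=0$, then $N=b'\le0$, so $a=b=N=0$. This would force $b\equiv0$, contrary to (11). Thus $b>0$.

If $a'=0$, then (14) makes $a$ positive just before $x_1$, which is false. So $a'>0$, and the parameter lies in $\mathcal U$. ∎

**Lemma 5.** *For parameters in $\mathcal Z$, we have $\ell<\infty$. The functions $F$ and $v$ extend smoothly to $[-\ell,\ell]$, with $F(\ell)=0$ and $v>0$. The slope $\mu=-F'(\ell)$ is continuous on $\mathcal Z$ and satisfies $\mu\ge F_0/2$.*

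*Proof.* By Lemma 4, the conclusions of Lemma 3 hold on $(0,\ell)$. Suppose $\ell=\infty$. Then $\varepsilon>0$ and $v\to0$, so $q\to\infty$. Since $q\le v_0+4F_0+2|F'|$, we get $F'\to-\infty$. This contradicts $F>0$.

Next,
$$\int_0^\ell|wa|\le w_0\int_0^\ell|p'|\le w_0 . \tag{15}$$
So (E2) is a constant coefficient linear equation with integrable right side, and $F\in C^3[0,\ell]$. The monotone functions $p$ and $v$ have limits at $\ell$, and $v(\ell)>0$ because $p>-1$. Maximality of $\ell$ forces $F(\ell)=0$. Evaluating $q$ at $\ell$ gives
$$2\mu\,|p(\ell)|=q(\ell)+4-v(\ell)\ge\varepsilon+4-v_0=F_0 .$$
Hence $\mu\ge F_0/2>0$. Lemma 2 now gives smoothness.

For continuity, take a convergent sequence of parameters in $\mathcal Z$, with solutions $F_j$, and let $F$ be the solution at the limit parameter. By (15) and (E2), there is a common bound $C_1$ for $|F''|$ on $[0,\ell]$ and for $|F_j''|$ on $[0,\min(\ell_j,\ell+1)]$.

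Fix a small $\delta>0$. For large $j$, continuous dependence gives $F_j\le2\mu\delta$ and $|F_j'+\mu|\le2C_1\delta$ at $x=\ell-\delta$. So $|F_j'+\mu|\le6C_1\delta<\mu/2$ on $[\ell-\delta,\min(\ell_j,\ell+3\delta)]$. It follows that $\ell_j\le\ell+3\delta$ and $|\mu_j-\mu|\le6C_1\delta$. ∎

**Lemma 6.** *There is $z^*>z_*$ such that $(z^*,\varepsilon)\notin\mathcal U$ for all $\varepsilon\geq0$.*

*Proof.* Let $\varepsilon>0$ and $z>z_*$, and put $\rho=\varepsilon/b_0>1$. The equation $b_0(b_0-4G_0)=w_0\varepsilon$ gives
$$\tau\rho^2v_0=\varepsilon-4\rho G_0\ge v_0-4\rho F_0,\qquad\text{that is,}\qquad \tau\rho^2+4\rho/z\ge1 .$$
Fix $\rho_1\in(1,\tau^{-1/2})$. For large $z$, this inequality forces $\rho\ge\rho_1$ for all $\varepsilon>0$. We may therefore choose $z=z^*>\max(z_*,8)$ so that
$$\frac{w_0|a_0|}{b_0}=\frac{\tau z(\rho-1)}3>2\qquad\text{for all }\varepsilon>0. \tag{16}$$

Suppose $(z^*,\varepsilon)\in\mathcal U$, and let $x_1$ be the first positive zero of $a$. Lemma 3 applies on $[0,x_1]$. We need two estimates on this interval.

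First,
$$v/F^2\ge v_0/(2F_0^2). \tag{17}$$
This is clear while $v\ge v_0/2$. Once $v\le v_0/2$, we have
$$2|F'|\ge2F'p=q+4-v-F-3Fp^2\ge\tfrac12v_0-3F_0\ge F .$$
So $(\log(v/F^2))'=p+2|F'|/F\ge0$ from then on, which proves (17).

Second, at a zero of $N$, equation (8) gives $b-4G-2F'p=wq/b\ge w$. The coefficient of $a$ in (7) is then at least $\frac32w$. Hence
$$N'\le\tfrac32(b-w|a|)\qquad\text{wherever }N=0. \tag{18}$$

By (16) and (18), $N<0$ just after $0$. Suppose $N$ has a first zero $x_2\in(0,x_1]$. By (6), $F^2v|a|$ is nondecreasing and $vb$ is nonincreasing on $[0,x_2]$. Together with (16) and (17), this gives at $x_2$
$$\frac{w|a|}b=\frac{\tau v}{F^2}\cdot\frac{F^2v|a|}{vb}\ge\frac{w_0|a_0|}{2b_0}>1 .$$
Then $N'(x_2)<0$ by (18), which is impossible at a first zero. So $N<0$ on $(0,x_1]$, and $F^2va$ decreases there. This contradicts $a_0<0=a(x_1)$. ∎

### 3.4. Conclusion

Assume that $m\ge2$, or that $m=1$ and $\tau\ge4/5$. On the rectangle
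$$\mathcal R=[z_*,z^*]\times[0,\,2m(1+z^*)]$$
let $\hat\mu$ be a continuous (Tietze) extension of $\mu|_{\mathcal Z\cap\mathcal R}$. Define
$$\Phi=\operatorname{dist}(\cdot,\mathcal R\setminus\mathcal U)-\operatorname{dist}(\cdot,\mathcal R\setminus\mathcal V),\qquad \Psi=\max(\hat\mu,F_0/2)-m .$$
The zero set of $\Phi$ is $\mathcal Z\cap\mathcal R$. On this set $\Psi=\mu-m$, by Lemma 5. On the four edges:

* $\Phi\ge0$ for $z=z_*$, by Lemma 4.
* $\Phi\le0$ for $z=z^*$, by Lemma 6.
* $\Psi<0$ for $\varepsilon=0$, by (12) or (13).
* $\Psi>0$ on the top edge, because $F_0>2m$ there.

The Poincaré–Miranda theorem says that two continuous functions on a rectangle with these boundary signs have a common zero. At this zero, $\mu=m$ and $\varepsilon>0$.

By Lemma 5 the corresponding solution satisfies (2), so it defines a smooth metric on $\Sigma_m$. By Lemma 4, $a\not\equiv0$. By Lemma 1, the metric is strictly $B^t$-flat with $R=4$. This proves Theorem A(1) and A(2). ∎

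## 4. Positive $t$: proof of Theorem A(3) and Theorem C

Let $t>0$. Assume either that $K=1$ and $m\ge3$, or that $K=-1$. Set
$$\mathcal E_*=\begin{cases}6m^2+12,&K=1,\\ 6m^2,&K=-1.\end{cases}$$
Consider triples $(\ell,F,u)$ in which $\ell>0$, $F\in H^2(-\ell,\ell)$ satisfies (2), and $u$ is a nonzero element of
$$\mathcal H=\Big\{u:\int_{-\ell}^{\ell}\big[(\ell^2-x^2)u'^2+u^2\big]<\infty\Big\}.$$
After rescaling $x$, this is the space of rotation-invariant functions in $H^1(S^2)$. It therefore embeds compactly in $L^k$ for every $k<\infty$. Define
$$Q_F(u)=\int\big[6Fu'^2+(2K-F''-\tfrac12F)u^2\big],\qquad J=\mathcal E(F)+3t\,\frac{\max(Q_F(u),0)^2}{\int u^4}.$$
Up to a positive factor, $Q_F$ is the quadratic form of the conformal Laplacian of $g_F$. For smooth data and $v=u^2>0$, it equals $\int vS$.

For fixed $\ell$, the functional $\mathcal E$ is strictly convex by (3). Its unique critical point with the boundary values in (2) is the profile of Calabi's extremal metric [C]:
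$$F_\ell=K+\alpha\cosh x-\gamma\cosh2x,$$
$$\gamma=\frac{m\coth\ell-K}{2\cosh^2\ell+1}>0,\qquad \alpha=4\gamma\cosh\ell-\frac m{\sinh\ell}.$$
For $F=F_\ell$ and $v=\operatorname{sech}x$, substitution gives
$$S=\tfrac32\,(F_\ell+2K+2\gamma)\operatorname{sech}^2x . \tag{19}$$

**Proposition 7.** *If $\inf J<\mathcal E_*$, then $M$ carries a strictly $B^t$-flat metric of the form (1) with $R=4$.*

*Proof.* **Step 1: bounds on $\ell$ and $F$.** Take a minimizing sequence $(\ell_j,F_j,u_j)$ with $J\le\mathcal E_*-\delta$, where $\delta>0$. The function $\Theta=3F'^2+6G^2$ satisfies
$$|\Theta'|=6|F'(F''+2G)|\le(F''+2G)^2+9F'^2,\qquad\Theta(\pm\ell)=3m^2+6 .$$
Integrating from both ends gives
$$\Theta\ge3m^2+6-\tfrac12\mathcal E(F)\ge\delta/2. \tag{20}$$
By (3), $\mathcal E-8Km$ is at least $\frac23\int\Theta\ge\frac23\delta\ell$. It is also at least $\int F''^2\ge2m^2/\ell$. So $\ell_j$ stays in a compact subset of $(0,\infty)$.

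Rescale to a fixed interval and pass to a subsequence. Then $\ell_j\to\ell$, and $F_j\to F$ weakly in $H^2$ and strongly in $C^1$. The limit is nonnegative, has the boundary values in (2), and satisfies $\mathcal E(F)<\mathcal E_*$.

**Step 2: $F>0$ in the interior.** Suppose $F(x_1)=0$ at an interior point. Then $F'(x_1)=0$ and $\Theta(x_1)=6$. For $K=-1$, this contradicts the first inequality in (20).

For $K=1$, put $\kappa=F''+3F'+2G$. The integrand $(F''+2G)^2+9F'^2$ equals $\kappa^2-\Theta'$. So $[-\ell,x_1]$ contributes $3m^2+\int_{-\ell}^{x_1}\kappa^2$ to $\mathcal E$. Since $e^x\kappa=(e^x(F'+2F-2))'$,
$$\int_{-\ell}^{x_1}\kappa\,e^{x-x_1}\,dx=-2-(m-2)e^{-\ell-x_1}\le-2 .$$
By Cauchy–Schwarz, $\int_{-\ell}^{x_1}\kappa^2\ge8$. The reflected argument applies on $[x_1,\ell]$. Thus $\mathcal E(F)\ge6m^2+16>\mathcal E_*$, a contradiction.

**Step 3: a minimizer exists.** By Step 2 and $C^1$ convergence, $F_j/F\to1$ uniformly. Normalize $u_j\ge0$ and $\|u_j\|_4=1$. The zeroth order term of $Q_{F_j}(u_j)$ is bounded, and $Q_{F_j}(u_j)$ is bounded above. So $u_j$ is bounded in $\mathcal H$.

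Along a subsequence, $u_j\to u$ weakly in $\mathcal H$ and $u_j^2\to u^2$ in $L^2$. The zeroth order term converges, while $\int Fu'^2$ and $\mathcal E$ are lower semicontinuous. Hence $(\ell,F,u)$ minimizes $J$. It is stationary under variations of $u$, compactly supported variations of $F$, and stretchings. Stretchings are allowed because $\ell$ is free.

**Step 4: $Q_F(u)>0$.** Suppose not. Then the second term of $J$ has zero first variation. Varying $F$ gives $F=F_\ell$, and stretching shows that the left side of (E3) vanishes. At $x=0$ this says $(\alpha-4\gamma)^2=4(\alpha-\gamma)^2$, so $\alpha=\pm2\gamma$. Therefore
$$K+\gamma\ge K+\alpha-\gamma=F(0)>0 .$$
By (19), $g_F$ is conformal to a metric of positive scalar curvature. So $Q_F$ is positive definite, a contradiction.

**Step 5: regularity.** Scale $u$ so that $Q_F(u)=\int u^4$. The first variation of $J$ is then that of $\mathcal E-\tau(2Q_F(u)-\int u^4)$, whose Lagrangian is $\Lambda$ up to a total derivative. So (5) holds weakly, with the natural boundary condition $Fu'=0$ at $\pm\ell$.

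The right side of the first equation in (5) lies in $L^{3/2}$. With $r=\ell-|x|$, Hölder's inequality gives $Fu'=O(r^{1/3})$. Thus $u'=O(r^{-2/3})$, and $u$ is continuous on $[-\ell,\ell]$.

The right side of the second equation is an $L^2$ function plus $O(r^{-4/3})$. Its second primitive is therefore continuous on $[-\ell,\ell]$, so $F\in C^2[-\ell,\ell]$. By Lemma 2, $F$ and $u$ are smooth. The strong maximum principle on $M$ gives $u>0$. Stationarity under stretching gives (E3), so Lemma 1 applies.

**Step 6: the metric is not Bach-flat.** If it were, then $a=b=0$ by Lemma 1. Equation (E2) would give $F=F_\ell$, and $b(0)=0$ would give $\alpha=-2\gamma$. Thus
$$F=K-\gamma(2\cosh x+\cosh2x).$$
For $K=-1$ this function is negative. For $K=1$ it has $m<2$, by (12). Both are impossible. ∎

**Proof of Theorem A(3).** Let $K=1$ and $C=\cosh\ell$. Then
$$F_\ell=(C-\cosh x)\Big(\frac m{\sinh\ell}-2\gamma(C-\cosh x)\Big).$$
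This is positive in the interior, because
$$2\gamma(C-1)<\frac m{\sinh\ell}\cdot\frac{2C(C-1)}{2C^2+1}<\frac m{\sinh\ell}.$$
We have $F_\ell''(\ell)=-1-3\gamma\cosh2\ell$ and $F_\ell'''(\ell)=-m-6\gamma\sinh2\ell$. Integrating (3) by parts gives
$$\mathcal E(F_\ell)=18m-2mF_\ell''(\ell)+2F_\ell'''(\ell)=18m+6\gamma(m\cosh2\ell-2\sinh2\ell).$$

Take $\ell=\log5$, so that $\cosh\ell=13/5$ and $\sinh\ell=12/5$. Then
$$\gamma=\frac{25(13m-12)}{4356},\qquad \mathcal E_*-\mathcal E(F_\ell)=\frac{287m^2-1200m+1224}{726}.$$

Take $u^2=\operatorname{sech}x$, and let $\varphi=\arctan\frac{12}5\in(1.176,\,1.1761)$. The integrals of $\operatorname{sech}x$, $\operatorname{sech}^2x$ and $\operatorname{sech}^3x$ over $[-\ell,\ell]$ are $2\varphi$, $\frac{24}{13}$ and $\varphi+\frac{60}{169}$. By (19),
$$0<Q_{F_\ell}(u)=\frac32\Big[3\varphi+\frac{180}{169}+\gamma\Big(\frac{96}5+\frac{180}{169}-\varphi\Big)-\frac{10m}{13}\Big]<0.983\,m+4.92 .$$
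For $0<t\le t_m$ we conclude that
$$J<\mathcal E(F_\ell)+\tfrac{13}8\,t\,(0.983\,m+4.92)^2\le\mathcal E_* .$$
Proposition 7 applies. ∎

**Proof of Theorem C.** Here $K=-1$ and $m=n/(h-1)\le1$. Choose $\ell\in(0,\pi/\sqrt2)$ with $2\sqrt2\tan(\ell/\sqrt2)=m$, and set
$$F=\frac{4\cos(x/\sqrt2)}{\cos(\ell/\sqrt2)}-4,\qquad u=1 .$$
Then (2) holds and $F''=-2-F/2$. So $Q_F(u)=0$ and $F''+2G=\frac32F$.

Since $F''\le-2$, we have $2\ell\le m$, $F\le m^2/4$, and $\int F'^2\le\frac12\int F'^2|F''|=m^3/3$. For every $t>0$ it follows that
$$J=\int\big(\tfrac94F^2+9F'^2\big)\le\tfrac9{64}m^5+3m^3<6m^2=\mathcal E_* .$$
Proposition 7 applies. ∎

## 5. Consequences

**Proof of Corollary B.** The surface $\Sigma_m$ is diffeomorphic to $S^2\times S^2$ for even $m$, and to $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ for odd $m$. For the given $t$, Theorem A applies to all large $m$.

Since $F'$ runs from $m$ to $-m$, formula (3) gives $\mathcal E(F)\ge2\sqrt5\int|F'F''|\ge2\sqrt5\,m^2$. By (4),
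$$\int|W|^2\,dV\ge\frac{32\sqrt5\,\pi^2}3\,m .$$
This conformal invariant is unbounded along both the even and the odd values of $m$. So each manifold carries infinitely many inequivalent examples. The last assertion is the case $t=1/6$, since $|\mathrm{Rm}|^2\ge|W|^2$. ∎

**Proposition 8.** *For $t>0$ and $m\ge1$, every $B^t$-flat metric of the form (1) on $\Sigma_m$ has positive scalar curvature.*

*Proof.* The trace of the Euler–Lagrange equation gives $\Delta R=0$ [GV], so $R=4s$ is constant. Suppose $s\le0$, and write $v=u^2$.

The positivity of $F_\ell$ shown above holds for all $m\geq1$ and $\ell>0$. Hence (19) gives
$$Q_{F_\ell}(u)>0\ge s\int u^4=Q_F(u).$$
Varying (4) in the direction $\phi=F-F_\ell$, with $v$ fixed, yields
$$0=2\int(\phi''^2+5\phi'^2+4\phi^2)+6ts\,\big(Q_F(u)-Q_{F_\ell}(u)\big).$$
Both terms are nonnegative, so $F=F_\ell$. This contradicts $Q_{F_\ell}(u)>Q_F(u)$. ∎
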